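# Extensions between additive functors on an arbitrary additive category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djament and Touzé computed Ext between additive functors $\mathcal A\to k\text{-Mod}$, taken in the category of all functors, when $k$ is a perfect field of characteristic $p$ and $\mathcal A$ is $\mathbb F_p$-linear. We remove both hypotheses. The answer is the cohomology of the cone of $\theta^p$ acting on derived additive Ext, tensored with a fixed algebra, where $\theta$ is the obstruction to lifting modulo $p^2$. This tensor decomposition respects Yoneda products. We also allow a non-additive first argument, and compute $\mathrm{THH}_*(\mathcal O;k)$ for noetherian local rings $\mathcal O$ with perfect residue field $k$.

## 1. Introduction

Let $k$ be a field of characteristic $p>0$ and $\mathcal A$ an essentially small additive category. Write $\mathcal F=\mathcal F(\mathcal A,k)$ for the category of all functors from $\mathcal A$ to $k$-modules, and $\mathrm{Add}(\mathcal A,k)$ for the subcategory of additive functors. Let $\mathbf P_R$ be the category of finitely generated projective $R$-modules, and $I\in\mathcal F(\mathbf P_k,k)$ the inclusion.

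We extend functors on $\mathbf P_k$ to all vector spaces by filtered colimits. Precomposition with an additive functor $M$ then sends a class $e\in\mathrm{Ext}^*_{\mathcal F(\mathbf P_k,k)}(I,I)$ to a class $e_M\in\mathrm{Ext}^*_{\mathcal F}(M,M)$. Put
$$E=k[e_1,e_2,\dots]/(e_i^p),\qquad E'=k[e_2,e_3,\dots]/(e_i^p),\qquad |e_i|=2p^{i-1}.$$
The algebra $E'$ has dimension one in the degrees $2pj$, $j\ge0$, and is zero elsewhere.

### Previous results

Franjou, Lannes and Schwartz [FLS] proved that $\mathrm{Ext}^*_{\mathcal F(\mathbf P_k,k)}(I,I)\cong E$ as algebras when $k$ is finite. The best general result known to me is the following.

**Theorem (Djament–Touzé [DT1, Theorem 1]).** *If $k$ is perfect, then $\mathrm{Ext}^*_{\mathcal F(\mathbf P_k,k)}(I,I)\cong E$. If moreover $\mathcal A$ is $\mathbb F_p$-linear, then for additive $M,N$ the map $x\otimes e\mapsto x\circ e_M$ is an isomorphism*
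$$\mathrm{Ext}^*_{\mathrm{Add}(\mathcal A,k)}(M,N)\otimes_kE\xrightarrow{\ \cong\ }\mathrm{Ext}^*_{\mathcal F}(M,N).\tag{1}$$

The companion paper [DT2] treats non-additive functors, again for $\mathbb F_p$-linear $\mathcal A$. Without that hypothesis (1) is false. In that setting there are computations for particular rings: $\mathbb Z$ [Bö, FP], $\mathbb Z/p^n$ [Pi] and number rings [LM]. There is also a spectral sequence from Shukla to Mac Lane (co)homology ([PW]; see [BP, §9]), which does not degenerate in general.

### The ingredients of the answer

For $M,N\in\mathrm{Add}(\mathcal A,k)$, let
$$\mathrm{Sh}^*(M,N)=\mathrm{Ext}^*_{k\otimes^{\mathbb L}_{\mathbb Z}\mathcal A}(M,N)$$
be Ext over the dg category $k\otimes^{\mathbb L}_{\mathbb Z}\mathcal A$. This is a form of Shukla cohomology. If the Hom groups of $\mathcal A$ have no $p$-torsion, it is simply $\mathrm{Ext}^*_{\mathrm{Add}(\mathcal A,k)}(M,N)$. There is a canonical map $\Phi:\mathrm{Sh}^*\to\mathrm{Ext}^*_{\mathcal F}$, recalled in §2.

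Fix a torsion-free commutative ring $W$ with $W/p=k$, for example a Cohen ring, or $\mathbb Z$ if $k=\mathbb F_p$. The triangle
$$M[1]\to k\otimes^{\mathbb L}_WM\to M\xrightarrow{\theta_M}M[2]$$
defines a central operator $\theta$ of degree 2 on $\mathrm{Sh}^*$. It is a version of Eisenbud's operator [Ei], and has the following familiar properties.

**Proposition 1.**

(a) *There is a long exact sequence*
$$\cdots\to \mathrm{Sh}^{n-2}(M,N)\xrightarrow{\theta}\mathrm{Sh}^n(M,N)\to\mathrm{Ext}^n_{\mathrm{Add}(\mathcal A,W)}(M,N)\to\mathrm{Sh}^{n-1}(M,N)\xrightarrow{\theta}\cdots$$

(b) *$\theta_M=0$ if and only if $M$ lifts modulo $p^2$. This means that $M\cong\widetilde M/p$ for an additive functor $\widetilde M$ with values in free $W/p^2$-modules.*

(c) *If $\mathcal A$ is $\mathbb F_p$-linear, then $\mathrm{Sh}^*(M,N)=\mathrm{Ext}^*_{\mathrm{Add}(\mathcal A,k)}(M,N)\otimes_kk[\theta]$.*

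### New results

For every $k$ we construct in §3 an algebra map $E\to\mathrm{Ext}^*_{\mathcal F(\mathbf P_k,k)}(I,I)$ such that $(e_1)_M=\Phi(\theta_M)$. Its construction uses a $p$-basis of $k$, and it is bijective when $k$ is perfect.

**Theorem A.** *Let $k$ be any field of characteristic $p$ and $\mathcal A$ any essentially small additive category. For additive $M,N$ there are natural graded subspaces $K^*(M,N)\subset\mathrm{Ext}^*_{\mathcal F}(M,N)$ with the following properties.*

(i) *The map $x\otimes e\mapsto x\circ e_M$ is an isomorphism*
$$K^*(M,N)\otimes_kE'\xrightarrow{\ \cong\ }\mathrm{Ext}^*_{\mathcal F}(M,N).$$

(ii) *There is a natural long exact sequence*
$$\cdots\to\mathrm{Sh}^{n-2p}(M,N)\xrightarrow{\theta^p}\mathrm{Sh}^n(M,N)\xrightarrow{\Phi}K^n(M,N)\to\mathrm{Sh}^{n-2p+1}(M,N)\xrightarrow{\theta^p}\cdots$$

(iii) *The subspaces $K^*$ are closed under Yoneda products, and $E'$ acts centrally. In particular, for $M=N$ the map in (i) is an isomorphism of algebras.*

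So the graded $k[\theta]$-module $\mathrm{Sh}^*(M,N)$ determines $\mathrm{Ext}^n_{\mathcal F}(M,N)$ for every $n$. The next corollary follows at once from Theorem A and Proposition 1.

**Corollary B.**

(a) *The kernel of $\Phi$ is $\theta^p\,\mathrm{Sh}^*(M,N)$, and $\Phi$ is bijective in degrees $\le2p-2$.*

(b) *The map $\mathrm{Sh}^*(M,N)\otimes_{k[\theta]}E\to\mathrm{Ext}^*_{\mathcal F}(M,N)$ is always injective. It is bijective if and only if $\theta$ acts injectively on $\mathrm{Sh}^*(M,N)$.*

(c) *If $\mathcal A$ is $\mathbb F_p$-linear, then (1) is an isomorphism for every field $k$, perfect or not.*

(d) *If $M$ or $N$ lifts modulo $p^2$, then*
$$\mathrm{Ext}^n_{\mathcal F}(M,N)\cong\bigoplus_{j\ge0}\mathrm{Sh}^{n-2pj}(M,N)\oplus\bigoplus_{j\ge1}\mathrm{Sh}^{n-2pj+1}(M,N).$$

Part (c) contains the Djament–Touzé isomorphism. The method also applies to a non-additive first argument.

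**Theorem C.** *Let $k$ be perfect and $\mathcal A$ arbitrary. Let $G:\mathbf P_k\to\mathbf P_k$ be any functor with $G(\lambda\,\mathrm{id})=\lambda\,\mathrm{id}$ for all $\lambda\in k$. Put $H_G=\mathrm{Ext}^*_{\mathcal F(\mathbf P_k,k)}(G,I)$, with $\theta$ acting as $e_1$. For additive $M,N$ there is a natural exact sequence*
$$0\to\big(\mathrm{Sh}^*(M,N)\otimes_{k[\theta]}H_G\big)^n\to\mathrm{Ext}^n_{\mathcal F}(G\circ M,N)\to\mathrm{Tor}_1^{k[\theta]}\big(\mathrm{Sh}^*(M,N),H_G\big)^{n+1}\to0 .$$

This covers homogeneous strict polynomial functors $G$ of degree $p^h$. Indeed, with Frobenius twists one can write $G\circ M=(G\circ I^{(-h)})\circ M^{(h)}$.

**Theorem D.** *Let $(\mathcal O,\mathfrak m)$ be a commutative noetherian local ring with perfect residue field $k$ of characteristic $p$. Let $P(s)=\sum_n\dim_k\mathrm{Ext}^n_{\mathcal O}(k,k)s^n$. Then*
$$\sum_n\dim_k\mathrm{THH}_n(\mathcal O;k)\,s^n=\begin{cases}\dfrac{P(s)}{1-s^2}&\text{if }p\in\mathfrak m^2,\\[3mm]\dfrac{P(s)\,(1+s^{2p-1})}{(1+s)(1-s^{2p})}&\text{if }p\notin\mathfrak m^2.\end{cases}$$

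This extends the computations with residue field coefficients for $\mathbb Z/p^n$ [Pi] and for local number rings [LM].

The proofs use the computation of [FLS] only for $k=\mathbb F_p$, and do not use [DT1]. The interpretation of functor cohomology through ring spectra goes back to [JP, PW]. The device of working relative to a spherical polynomial ring is borrowed from [BMS].

## 2. Reduction to bimodules

We use stable ∞-categories [HA]. Rings are identified with their Eilenberg–Mac Lane spectra, and $\mathbb S$ is the sphere spectrum. Tensor products of rings and module spectra are derived. We write $D(L)$ for the category of $L$-modules, $\mathrm{map}$ for mapping spectra, and $\mathrm{Ext}^n=\pi_{-n}\mathrm{map}$. "Bounded above" and "bounded below" refer to homotopy degrees.

Let $\mathcal C$ be the derived ∞-category of $\mathrm{Add}(\mathcal A,\mathbb Z)$. Let $\mathrm{Fun}^\oplus$ denote functors preserving finite direct sums. We use two standard equivalences:
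$$D(\mathcal F(\mathcal A,k))\simeq\mathrm{Fun}(\mathcal A,D(k)),\qquad\mathcal C\simeq\mathrm{Fun}^\oplus(\mathcal A,D(\mathbb S)).$$
In each case the evident functor preserves colimits and matches the compact generators that corepresent evaluation at objects of $\mathcal A$. For the additive Yoneda lemma needed in the second case, see [SAG, §C.1.5].

By a *base* we mean either $\mathbb S$, or a commutative ring $R$ with a map to $k$ and an $R$-linear structure on $\mathcal A$. Thus $\mathbb S$ and $\mathbb Z$ are always bases. For a base $R$, the category $D(R)$ acts on $\mathcal C$. Let $\mathcal C_R$ be the category of modules in $\mathcal C$ over the $R$-algebra $k$; equivalently, modules over $k\otimes_R\mathcal A$. Its heart is $\mathrm{Add}(\mathcal A,k)$, and Ext between objects of the heart is as follows.

* In $\mathcal C_{\mathbb S}=\mathrm{Fun}^\oplus(\mathcal A,D(k))$, it is $\mathrm{Ext}^*_{\mathcal F}$.
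* In $\mathcal C_{\mathbb Z}$, it is $\mathrm{Sh}^*$.
* In $\mathcal C_{\mathbb F_p}$, when $\mathcal A$ is $\mathbb F_p$-linear, it is $\mathrm{Ext}^*_{\mathrm{Add}(\mathcal A,k)}$.

A map of bases $R'\to R$ gives a forgetful functor $\mathcal C_R\to\mathcal C_{R'}$, which is the identity on hearts. For $\mathbb S\to\mathbb Z$ it induces $\Phi$. We usually omit forgetful functors from the notation.

Put $k^e_R=k\otimes_Rk$. Modules $B$ over $k^e_R$ act on $\mathcal C_R$ by $M\mapsto B\otimes_kM$, compatibly with the forgetful functors. By bifunctoriality, even-degree classes in $\mathrm{Ext}^*_{k^e_R}(k,k)$ act centrally on Ext in $\mathcal C_R$.

For $\mathcal A=\mathbf P_k$, the functor $B\mapsto B\otimes_kI$ is an equivalence $D(k^e_{\mathbb S})\simeq\mathcal C_{\mathbb S}$. Hence
$$\mathrm{Ext}^*_{k^e_{\mathbb S}}(k,k)=\mathrm{Ext}^*_{\mathcal F(\mathbf P_k,k)}(I,I)\tag{2}$$
as algebras. Since $B\otimes_k-$ preserves filtered colimits, we have $(B\otimes_kI)\circ M\simeq B\otimes_kM$. So the class $e_M$ of §1 equals $e\otimes_kM$.

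**Lemma 2.** *Let $M,N\in\mathcal C_R$. There are a $k^e_R$-module $Y$, with underlying spectrum $\mathrm{map}_{\mathcal C}(M,N)$, and a map $Y\otimes_kM\to N$ with the following property. For every map of bases $R'\to R$ and every $B\in D(k^e_{R'})$, the induced map*
$$\mathrm{map}_{k^e_{R'}}(B,Y)\to\mathrm{map}_{\mathcal C_{R'}}(B\otimes_kM,N)$$
*is an equivalence.*

*Proof.* The functor $-\otimes_kM:D(k^e_R)\to\mathcal C_R$ preserves colimits. Let $Y$ be the value of its right adjoint at $N$, and take the counit. This settles the case $R'=R$.

In general, both sides turn colimits in $B$ into limits, so it suffices to treat $B=k^e_{R'}$. Forgetting, and then restricting along $k^e_{R'}\to k^e_R$, gives a commutative square
$$\begin{array}{ccc}\mathrm{map}_{k^e_R}(k^e_R,Y)&\xrightarrow{\ \simeq\ }&\mathrm{map}_{\mathcal C_R}(k\otimes_RM,N)\\ \downarrow&&\downarrow\\ \mathrm{map}_{k^e_{R'}}(k^e_{R'},Y)&\longrightarrow&\mathrm{map}_{\mathcal C_{R'}}(k\otimes_{R'}M,N).\end{array}$$
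Under the free–forgetful adjunctions, the left map is the identity of $Y$ and the right map is the identity of $\mathrm{map}_{\mathcal C}(M,N)$. So the bottom map is an equivalence. ∎

## 3. The universal Ext algebras

In this section $R'\to R$ denotes a map, possibly an identity, in the chain $\mathbb S\to\mathbb Z\to\mathbb F_p$.

Choose a family $t=(t_i)$ in $k$ such that the $dt_i$ form a basis of $\Omega^1_{k/\mathbb F_p}$. It is empty if $k$ is perfect. The $t_i$ are algebraically independent: a relation of minimal degree would have all partial derivatives zero, and so would be a $p$-th power. In particular $k$ is flat over $\mathbb F_p[t]$.

Let $\mathbb S[t]$ be the spherical monoid ring of the free commutative monoid on the $t_i$, and put $R[t]=R\otimes_{\mathbb S}\mathbb S[t]$. Consider the connective $\mathbb E_\infty$-rings
$$\Lambda_R=\mathbb F_p\otimes_R\mathbb F_p\ \longrightarrow\ k^e_R\ \longrightarrow\ L_R=k\otimes_{R[t]}k.$$
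We regard $k$ as an $L_R$-module through multiplication. The ring $L_{\mathbb F_p}$ is discrete, and $L_R=k^e_R$ when $k$ is perfect. We use the left copy of $k$ to make Ext over $L_R$ into a $k$-vector space.

Each of the three rings is obtained from its version over $\mathbb S$ by base change along $R\otimes_{\mathbb S}R\to R$. Indeed, in terms of universal properties, this base change adds a homotopy between the two maps out of $R$. Consequently
$$L_R\simeq\Lambda_R\otimes_{\Lambda_{R'}}L_{R'}\simeq k^e_R\otimes_{k^e_{R'}}L_{R'}.\tag{3}$$

Suppose $R$ is a base and $Y$ is as in Lemma 2. Define the $L_R$-module
$$X=\mathrm{map}_{k^e_R}(L_R,Y).$$
By (3), its restriction to $L_{R'}$ is $\mathrm{map}_{k^e_{R'}}(L_{R'},Y)$. So Lemma 2 gives equivalences
$$\mathrm{map}_{L_{R'}}(B,X)\simeq\mathrm{map}_{\mathcal C_{R'}}(B\otimes_kM,N),\qquad B\in D(L_{R'}).\tag{4}$$
They are all induced by one map $X\otimes_kM\to N$, so they commute with forgetful functors. If $M$ is bounded below and $N$ is bounded above, then $X$ is bounded above. If $M$ and $N$ lie in the heart, then $\pi_iX=0$ for $i>0$.

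Call an $L_R$-module *small* if it is bounded below and each homotopy group has a finite filtration by $\pi_0L_R$-submodules with quotients isomorphic to $k$. Cofibres of maps between small modules are small.

**Lemma 3.**

(a) *If $B$ is a small $L_{R'}$-module, then $L_R\otimes_{L_{R'}}B$ is small.*

(b) *A map of small $L_R$-modules that induces an isomorphism on $\mathrm{Ext}^*_{L_R}(-,k)$ is an equivalence.*

*Proof.* (a) By the Postnikov filtration and connectivity, we may assume $B=k$. By (3),
$$L_R\otimes_{L_{R'}}k\simeq(\Lambda_R\otimes_{\Lambda_{R'}}\mathbb F_p)\otimes_{\mathbb F_p}k.$$
The rings $\Lambda_R$ and $\Lambda_{R'}$ have $\pi_0=\mathbb F_p$ and finite homotopy groups. By the Tor spectral sequence, the displayed ring has $\pi_0=k$ and finite-dimensional homotopy groups. It is a commutative $L_R$-algebra, so $\pi_0L_R$ acts on these groups through $k$.

(b) If the cofibre were nonzero, its lowest nonzero homotopy group would surject onto $k$. This would give a nonzero Ext class of the cofibre. ∎

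**Lemma 4.** *Let $J=\ker(L_{\mathbb F_p}\to k)$. Then $J\otimes_{L_R}k\simeq0$.*

*Proof.* Both $k$ and $\mathbb F_p[t]$ are filtered colimits of smooth $\mathbb F_p$-algebras. By the Hochschild–Kostant–Rosenberg theorem, their Hochschild homology algebras over $\mathbb F_p$ are their algebras of differential forms. By the choice of $t$, we have $\Omega^*_k=k\otimes_{\mathbb F_p[t]}\Omega^*_{\mathbb F_p[t]}$. Hence
$$k\otimes_{L_{\mathbb F_p}}k=\mathrm{HH}(k/\mathbb F_p[t])\simeq\mathrm{HH}(k/\mathbb F_p)\otimes_{\mathrm{HH}(\mathbb F_p[t]/\mathbb F_p)}\mathbb F_p[t]\simeq k.$$
This proves the lemma for $R=\mathbb F_p$. By the Postnikov filtration, $J\otimes_{L_{\mathbb F_p}}T\simeq0$ for every small $T$. Now take $T=L_{\mathbb F_p}\otimes_{L_R}k$. ∎

**Proposition 5.** *The algebra $\mathrm{Ext}^*_{L_R}(k,k)$ is $k$, $k[\theta]$ or $E$ for $R=\mathbb F_p$, $\mathbb Z$ or $\mathbb S$ respectively. Restriction sends $\theta$ to $e_1$, and $\theta\otimes_kM$ is the class $\theta_M$ of §1.*

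*Proof.* First let $k=\mathbb F_p$. The case $R=\mathbb F_p$ is trivial. The case $R=\mathbb S$ is (2) together with [FLS]. For $R=\mathbb Z$, apply $\mathrm{Ext}^*_{\Lambda_{\mathbb Z}}(-,\mathbb F_p)$ to the Postnikov triangle
$$\Sigma\mathbb F_p\to\Lambda_{\mathbb Z}\to\mathbb F_p\xrightarrow{\theta}\Sigma^2\mathbb F_p.$$
This shows that the Ext algebra is $\mathbb F_p[\theta]$.

The map $\Lambda_{\mathbb S}\to\Lambda_{\mathbb Z}$ is surjective on $\pi_1$, because its composite with $\mathbb F_p\otimes\mathbb S/p\to\Lambda_{\mathbb S}$ is an equivalence. So $\pi_1\Lambda_{\mathbb S}$ acts nontrivially on $\pi_*\Lambda_{\mathbb Z}$, and the triangle does not split over $\Lambda_{\mathbb S}$. Thus $\theta$ restricts to a nonzero multiple of $e_1$. We normalise $e_1$ to be this restriction.

For general $k$, let $\iota:\mathbb F_p\to k$ be the inclusion. Lemma 4 and (3) show that $x\mapsto x\iota$ is an isomorphism
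$$\mathrm{Ext}^*_{L_R}(k,k)\cong\mathrm{Ext}^*_{L_R}(L_{\mathbb F_p},k)\cong\mathrm{Ext}^*_{\Lambda_R}(\mathbb F_p,k)\cong k\otimes_{\mathbb F_p}\mathrm{Ext}^*_{\Lambda_R}(\mathbb F_p,\mathbb F_p).$$
The last step uses that $\mathbb F_p\otimes_{\Lambda_R}\mathbb F_p$ has finite homotopy groups. So each $e\in\mathrm{Ext}^*_{\Lambda_R}(\mathbb F_p,\mathbb F_p)$ determines a unique $\bar e\in\mathrm{Ext}^*_{L_R}(k,k)$ with $\bar e\iota=\iota e$ over $\Lambda_R$. By uniqueness, $e\mapsto\bar e$ is multiplicative and commutes with restriction along $R'\to R$. This gives the three algebras and the relation between $\theta$ and $e_1$.

Finally, lift the $t_i$ to $W$. Then $k\otimes_Wk$ is an $L_{\mathbb Z}$-algebra, and $\Lambda_{\mathbb Z}\to k\otimes_Wk$ induces $\iota$ on $\pi_0$ and on $\pi_1$. By naturality of Postnikov triangles, the Postnikov class of $k\otimes_Wk$ satisfies the equation that characterises $\bar\theta$. So there is a triangle of $L_{\mathbb Z}$-modules
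$$\Sigma k\to k\otimes_Wk\to k\xrightarrow{\theta}\Sigma^2k.\tag{5}$$
Tensoring it with $M$ gives the triangle of §1. ∎

The algebra map $E\to\mathrm{Ext}^*_{\mathcal F(\mathbf P_k,k)}(I,I)$ announced in §1 is restriction along $k^e_{\mathbb S}\to L_{\mathbb S}$, followed by (2).

*Proof of Proposition 1.* (a) Tensor (5) with $M$ and map to $N$ in $\mathcal C_{\mathbb Z}$. By adjunction, $\mathrm{Sh}^*(k\otimes_WM,N)$ is Ext over $W\otimes_{\mathbb Z}\mathcal A$. Since $W$ is flat over $\mathbb Z$, this is $\mathrm{Ext}^*_{\mathrm{Add}(\mathcal A,W)}(M,N)$.

(b) By (a), $\theta_M=0$ exactly when $\mathrm{id}_M$ lies in the image of $\mathrm{Ext}^1_{\mathrm{Add}(\mathcal A,W)}(M,M)\to\mathrm{End}(M)$. Up to sign, this map sends an extension $0\to M\to\widetilde M\to M\to0$ to the endomorphism of $M$ induced by multiplication by $p$ on $\widetilde M$. One checks this objectwise, using the resolution $W\xrightarrow{p}W$ of $k$. The endomorphism is the identity exactly when $\widetilde M$ has free values over $W/p^2$ and the extension is $0\to\widetilde M/p\xrightarrow{p}\widetilde M\to\widetilde M/p\to0$.

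(c) The classes $\theta^j$ are adjoint to the components of a map of small $L_{\mathbb F_p}$-modules
$$L_{\mathbb F_p}\otimes_{L_{\mathbb Z}}k\to\prod_{j\ge0}\Sigma^{2j}k\simeq\bigoplus_{j\ge0}\Sigma^{2j}k.$$
It is an equivalence by Proposition 5 and Lemma 3(b). Hence, for every bounded above $L_{\mathbb F_p}$-module $X$,
$$\mathrm{Ext}^*_{L_{\mathbb F_p}}(k,X)\otimes_kk[\theta]\cong\mathrm{Ext}^*_{L_{\mathbb Z}}(k,X).\tag{6}$$
Now apply (4) with $R=\mathbb F_p$. ∎

## 4. Proof of Theorem A (i) and (ii)

Define an $L_{\mathbb Z}$-module $C$ by the triangle
$$\Sigma^{2p-1}k\to C\xrightarrow{q}k\xrightarrow{\theta^p}\Sigma^{2p}k.\tag{7}$$
By Proposition 5, the classes $\theta^iq$ with $0\le i<p$ form a basis of $\mathrm{Ext}^*_{L_{\mathbb Z}}(C,k)$.

Over $L_{\mathbb S}$, the class $\theta^p$ becomes $e_1^p=0$. So there is a map of $L_{\mathbb S}$-modules $u:k\to C$ with $qu=\mathrm{id}$. It is unique up to homotopy because $E^{2p-1}=0$.

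Let $\varepsilon_j$ be the monomial of degree $2pj$ in $E'$. The classes $u\varepsilon_j$ are adjoint to the components of a map of small $L_{\mathbb Z}$-modules
$$L_{\mathbb Z}\otimes_{L_{\mathbb S}}k\longrightarrow\prod_{j\ge0}\Sigma^{2pj}C\simeq\bigoplus_{j\ge0}\Sigma^{2pj}C.\tag{8}$$
On $\mathrm{Ext}^*_{L_{\mathbb Z}}(-,k)$, this map sends the class $\theta^iq$ of the $j$-th summand to
$$\theta^iqu\varepsilon_j=e_1^i\varepsilon_j\in\mathrm{Ext}^*_{L_{\mathbb S}}(k,k)=E.$$
These elements, for $0\le i<p$ and $j\ge0$, form a basis of $E$. By Lemma 3(b), the map (8) is an equivalence.

Map (8) into a bounded above $L_{\mathbb Z}$-module $X$. In each degree only finitely many summands contribute. We obtain an isomorphism
$$\mathrm{Ext}^*_{L_{\mathbb Z}}(C,X)\otimes_kE'\cong\mathrm{Ext}^*_{L_{\mathbb S}}(k,X),\qquad x\otimes e\mapsto xue.$$

Write $u_M=u\otimes_kM:M\to C\otimes_kM$. This is a natural morphism in $\mathcal C_{\mathbb S}$. By (4) with $R=\mathbb Z$, for all bounded $M,N\in\mathcal C_{\mathbb Z}$ we get an isomorphism
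$$\mathrm{Sh}^*(C\otimes_kM,N)\otimes_kE'\cong\mathrm{Ext}^*_{\mathcal C_{\mathbb S}}(M,N),\qquad x\otimes e\mapsto x\,u_M\,e_M.\tag{9}$$

Define $K^*(M,N)$ to be the image of the injection $x\mapsto xu_M$. Then (9) is assertion (i). For (ii), tensor (7) with $M$ and map to $N$. The resulting map $\mathrm{Sh}^*\to K^*$ is $\Phi$ because $qu=\mathrm{id}$. All the constructions are natural for morphisms in $\mathcal C_{\mathbb Z}$. ∎

## 5. Proof of Theorem A (iii)

Centrality was noted in §2. To prove closure under products, we construct a derivation that kills $K^*$ and sends $e_2$ to a nonzero scalar. The construction is modelled on Toda's derivation for spectra with an action of the Moore spectrum [To].

Let $Q=k\otimes_{\mathbb S}\mathbb Z$, a commutative $\mathbb Z$-algebra through the second factor. Then $\mathcal C_{\mathbb S}$ is the category of modules in $\mathcal C$ over the $\mathbb Z$-algebra $Q$. The functor $\mathcal C_{\mathbb Z}\to\mathcal C_{\mathbb S}$ is restriction along the multiplication map $\eta:Q\to k$.

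Let $\bar Q$ be the fibre of $\eta$. The mod $p$ homology of the spectrum $H\mathbb Z$ vanishes in degrees $0<i<2p-2$, so $\bar Q$ is $(2p-2)$-connective.

**Step 1: a class that detects $e_2$.** For $\mathcal A=\mathbf P_{\mathbb Z}$ we have $\mathcal C_{\mathbb S}=D(Q)$ and $\mathcal C_{\mathbb Z}=D(k)$. By (i), $e_2$ defines a nonzero class
$$e\in\mathrm{Ext}_Q^{2p}(k,k)\cong\mathrm{Hom}_k\big(\pi_{2p-1}(k\otimes_Q\bar Q),k\big).$$
The fibre $\bar Q\otimes_Q\bar Q$ of $\bar Q\to k\otimes_Q\bar Q$ is $(4p-4)$-connective, and $4p-4>2p-2$. So this map is surjective on $\pi_{2p-1}$. Choose $z\in\pi_{2p-1}\bar Q$ on which $e$ is nonzero.

Let $Q/z$ be the cofibre of $z:\Sigma^{2p-1}Q\to Q$. Then $\eta$ extends to a map $v:Q/z\to k$. The class $ev\in\mathrm{Ext}_Q^{2p}(Q/z,k)\cong k$ is, up to sign, the value of $e$ on $z$. Thus $ev\ne0$.

**Step 2: the derivation.** Now let $\mathcal A$ be arbitrary. For $M\in\mathcal C_{\mathbb S}$ there is a natural cofibre sequence
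$$M\xrightarrow{i}Q/z\otimes_QM\xrightarrow{j}\Sigma^{2p}M.$$
For $M\in\mathcal C_{\mathbb Z}$, the map $v$ and the action of $k$ give a retraction $r_M$ of $i$, natural in $\mathcal C_{\mathbb Z}$.

Let $M,N\in\mathcal C_{\mathbb Z}$, and let $f:M\to N$ be a morphism in $\mathcal C_{\mathbb S}$. Since the sequence splits, there is a unique homotopy class $\partial f:\Sigma^{2p}M\to N$ with
$$r_N(1\otimes f)-f\,r_M=(\partial f)\,j.$$
The construction commutes with suspension, so it defines an additive operator of degree $-2p$ on Ext. The defining formula gives
$$\partial(gf)=(\partial g)f+g\,\partial f.$$
It also gives $\partial f=0$ whenever $f$ comes from $\mathcal C_{\mathbb Z}$.

**Step 3: the value on $e_2$.** Take $\mathcal A=\mathbf P_{\mathbb Z}$ and put $c=\partial e\in\mathrm{Ext}^0_Q(k,k)=k$. Suppose $c=0$. Then $e\,r=r(1\otimes e)$ on $Q/z\otimes_Qk$. Precomposing with $1\otimes\eta$ gives $ev=r(1\otimes e\eta)$. This is zero because $e\eta\in\pi_{-2p}k=0$, which contradicts Step 1. Hence $c\ne0$.

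Now let $M$ be an additive functor on an arbitrary $\mathcal A$. Evaluation at $a\in\mathcal A$ is a $D(\mathbb Z)$-linear, colimit-preserving functor $\mathcal C\to D(\mathbb Z)$. So it commutes with $\partial$ and with the action of $e_2$. A vector of $M(a)$ is a morphism $m:k\to M(a)$ in $D(k)$. Applying $\partial$ to $e_2m=me$ gives $(\partial e_2)m=cm$. Therefore
$$\partial\big((e_2)_M\big)=c\cdot\mathrm{id}_M.\tag{10}$$

**Step 4: conclusion.** Let $M$ be an additive functor. The object $C\otimes_kM$ has homotopy only in degrees $\le2p-1$, so $\partial u_M:\Sigma^{2p}M\to C\otimes_kM$ is zero. By Step 2, $\partial$ vanishes on $K^*(M,N)$.

Let $N,N'$ also be additive functors. Take $y=y'u_M\in K^*(M,N)$ and $x=x'u_N\in K^*(N,N')$, where $x'$ and $y'$ come from $\mathcal C_{\mathbb Z}$. By naturality of $u$,
$$xy=x'\,(C\otimes_ky')\,w,\qquad w=u_{C\otimes_kM}\,u_M:M\to C\otimes_kC\otimes_kM.$$
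Use (9) to write $w=\sum_jw_j(\varepsilon_j)_M$ with $w_j\in K^{-2pj}(M,C\otimes_kC\otimes_kM)$. The target has homotopy only in degrees $\le4p-2$, so $w_j=0$ for $j\ge2$.

Postcomposition with morphisms of $\mathcal C_{\mathbb Z}$ preserves $K^*$. Hence $xy=a_0+a_1(e_2)_M$ with $a_0,a_1\in K^*(M,N')$. Apply $\partial$. The left side gives $0$ by the Leibniz rule, and the right side gives $ca_1$ by (10). So $a_1=0$ and $xy\in K^*(M,N')$. ∎

## 6. Proof of Theorem C

Here $k$ is perfect, so $L_R=k^e_R$. The hypothesis with $\lambda=0$ gives $G(0)=0$.

**Linearisation.** We use the complex of Johnson and McCarthy [JM]. For a functor $F$ with $F(0)=0$, put
$$\mathrm{cr}_2F(V,V')=\ker\big(F(V\oplus V')\to F(V)\oplus F(V')\big).$$
The exact functor $\mathrm{cr}_2$ takes values in bifunctors that vanish when either variable is zero. It is right adjoint to restriction of such bifunctors to the diagonal. Let $\perp$ be the associated comonad, and form the augmented bar complex
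$$DG=(\cdots\to{\perp^2}G\to{\perp}G\to G).$$
Applying the right adjoint $\mathrm{cr}_2$ makes this complex contractible, so $DG$ has additive homology. Therefore $DG\simeq B\otimes_kI$ for an $L_{\mathbb S}$-module $B$.

The bimodule $\pi_nB$ is a subquotient of $G(k^{2^n})$. It is finite-dimensional, and its two $k$-actions agree by the hypothesis on $G$. So $B$ is small.

For $n\ge1$, the functor $({\perp^n}G)\circ M$ is the diagonal of a bifunctor $U$ on $\mathcal A$ that vanishes when either variable is zero. Such a functor has no Ext into an additive functor $N$; this is Pirashvili's vanishing lemma. Indeed, the sum–diagonal adjunction and the additivity of $N$ identify these Ext groups with
$$\mathrm{Ext}^*_{\mathcal F}(U(-,0),N)\oplus\mathrm{Ext}^*_{\mathcal F}(U(0,-),N)=0.$$
So we may replace $G\circ M$ by $DG\circ M\simeq B\otimes_kM$.

Put $T=L_{\mathbb Z}\otimes_{L_{\mathbb S}}B$, which is small by Lemma 3(a). With $X$ as in (4), we obtain
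$$\mathrm{Ext}^*_{\mathcal F}(G\circ M,N)=\mathrm{Ext}^*_{L_{\mathbb Z}}(T,X),\qquad H_G=\mathrm{Ext}^*_{L_{\mathbb Z}}(T,k).$$
The second identity is the case $\mathcal A=\mathbf P_k$, $M=N=I$ of the first.

**The Künneth sequence.** Let $Z=\mathrm{map}_{L_{\mathbb Z}}(k,k)$, an associative ring spectrum with homotopy ring $k[\theta]$. Composition defines
$$\gamma_T:\mathrm{map}_{L_{\mathbb Z}}(k,X)\otimes_Z\mathrm{map}_{L_{\mathbb Z}}(T,k)\to\mathrm{map}_{L_{\mathbb Z}}(T,X).$$
The ring $k[\theta]$ has global dimension one. So the Tor spectral sequence of the source reduces to a short exact sequence whose outer terms are those of Theorem C. It remains to show that $\gamma_T$ is an equivalence.

This is clear for $T=k$, and hence for the truncations $\tau_{<m}T$. So $\gamma_T$ and $\gamma_{\tau_{\ge m}T}$ have the same cofibre.

Since $\pi_iX=0$ for $i>0$, the groups $\mathrm{Ext}^n(k,X)$ vanish for $n<0$. Likewise $\mathrm{Ext}^n(\tau_{\ge m}T,k)$ and $\mathrm{Ext}^n(\tau_{\ge m}T,X)$ vanish for $n<m$. By the same short exact sequence, the source and target of $\gamma_{\tau_{\ge m}T}$ have $\pi_{-n}=0$ for $n<m-1$. As $m$ is arbitrary, the cofibre is zero. ∎

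**Example.** Let $k=\mathbb F_p$, and let $G=\Gamma^{p^h}$ be a divided power functor with $h\ge1$. By [FLS], $H_G$ is $\mathbb F_p$ in the degrees $2p^hj$, $j\ge0$, and zero elsewhere. So $\theta$ acts on it by zero. Theorem C and Proposition 1(a), with $W=\mathbb Z$, give for every additive category $\mathcal A$
$$\mathrm{Ext}^n_{\mathcal F(\mathcal A,\mathbb F_p)}(\Gamma^{p^h}\circ M,N)\cong\bigoplus_{j\ge0}\mathrm{Ext}^{n-2p^hj}_{\mathrm{Add}(\mathcal A,\mathbb Z)}(M,N).$$

## 7. Proof of Theorem D

Take $\mathcal A=\mathbf P_{\mathcal O}$ and $M=N=-\otimes_{\mathcal O}k$. Let $W$ be the ring of Witt vectors of $k$. We have $\mathrm{THH}(\mathcal O;k)\simeq k\otimes_{k\otimes_{\mathbb S}\mathcal O}k$, so the dual of $\mathrm{THH}_n(\mathcal O;k)$ is $\mathrm{Ext}^n_{\mathcal F}(M,M)$.

Since $k$ is perfect, the module $X$ of (4) is $Y=\mathrm{map}_{\mathcal O}(k,k)$. By Lemma 2 with $R=\mathcal O$, its $L_{\mathbb Z}$-module structure is restricted from $k\otimes_{\mathcal O}k$. In particular, $\pi_0L_{\mathbb Z}$ acts on $\pi_*X$ through $k$. As $X$ is bounded above, Lemma 4 and the Postnikov filtration of $X$ give $\mathrm{map}_{L_{\mathbb Z}}(J,X)\simeq0$.

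The fibre of $L_{\mathbb Z}\to k\otimes_Wk$ has homotopy $J$ in degrees 0 and 1, and zero elsewhere. Hence $\mathrm{map}_{L_{\mathbb Z}}(k\otimes_Wk,X)\simeq X$. So (5) gives an exact sequence
$$\cdots\to\mathrm{Sh}^{n-2}\xrightarrow{\theta}\mathrm{Sh}^n\to\mathrm{Ext}^n_{\mathcal O}(k,k)\to\mathrm{Sh}^{n-1}\xrightarrow{\theta}\cdots\tag{11}$$
By induction, each $\mathrm{Sh}^n=\mathrm{Sh}^n(M,M)$ is finite-dimensional. Let $S(s)$ be the Poincaré series of $\mathrm{Sh}^*$.

**Case $p\notin\mathfrak m^2$.** Choose an ideal $\mathfrak m^2\subset\mathfrak a\subset\mathfrak m$ such that $p$ is a basis of $\mathfrak m/\mathfrak a$. Then $\mathcal O/\mathfrak a\cong W/p^2$. So $M$ lifts modulo $p^2$, and $\theta=0$. By (11), $P=(1+s)S$. By Theorem A, the required series is $(1+s^{2p-1})S/(1-s^{2p})$, as claimed.

**Case $p\in\mathfrak m^2$.** The ring $\Lambda_{\mathbb Z}\simeq\mathbb F_p\otimes_{\mathbb F_p[x]}\mathbb F_p$ is the free simplicial commutative $\mathbb F_p$-algebra on a class of degree one. Under $\Lambda_{\mathbb Z}\to k\otimes_{\mathcal O}k$, this class goes to the class of $p$ in $\pi_1=\mathfrak m/\mathfrak m^2$, which is zero. So the map factors through $\Lambda_{\mathbb Z}\to\mathbb F_p$.

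By (3), the map $L_{\mathbb Z}\to k\otimes_{\mathcal O}k$ then factors through $L_{\mathbb F_p}$. Thus (6) applies to $X$, and $\theta$ is injective on $\mathrm{Sh}^*$. By (11), $P=(1-s^2)S$. By Theorem A, the required series is $(1-s^{2p})S/(1-s^{2p})=S$, as claimed. ∎

## 8. Complements

**Every order of nilpotence occurs.** In Theorem D the operator $\theta$ is either zero or injective. The following example shows that the intermediate cases of Theorem A also arise.

Let $m\ge2$, and let $\Pi$ be a finite poset whose nerve is homotopy equivalent to $\mathbb{CP}^{m-1}$. Let $c$ be a normalised integral 2-cocycle generating $H^2$. Form the $\mathbb Z_{(p)}$-linear category with object set $\Pi$, one basis morphism $[x,y]$ for each $x\le y$, and composition
$$[y,z]\circ[x,y]=(1+p)^{c(x,y,z)}[x,z].$$
Let $\mathcal A$ be its additive hull, and take $k=\mathbb F_p$. Then $\mathrm{Add}(\mathcal A,k)$ is the category of $k$-linear representations of $\Pi$. For the constant representation $M$ we get $\mathrm{Sh}^*(M,M)=H^*(\mathbb{CP}^{m-1};k)$.

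In a lift of $M$ modulo $p^2$, the morphism $[x,y]$ would act by a scalar $1+pb(x,y)$, with $\delta b\equiv c\pmod p$. This is impossible, so $\theta_M\neq0$ and $\mathrm{Sh}^*(M,M)=k[\theta]/\theta^m$. By Theorem A, $\mathrm{Ext}^*_{\mathcal F}(M,M)$ has Poincaré series
$$\frac{\big(1-s^{2\min(m,p)}\big)\big(1+s^{2\max(m,p)-1}\big)}{(1-s^2)(1-s^{2p})}.$$
For $m>p$, the canonical map $\mathrm{Ext}^*_{\mathrm{Add}(\mathcal A,k)}(M,M)\to\mathrm{Ext}^*_{\mathcal F}(M,M)$ is not injective, in contrast with (1).

**Tor and general linear groups.** Let $M'$ be a contravariant additive functor, and put $S_*=\mathrm{Tor}_*^{k\otimes^{\mathbb L}_{\mathbb Z}\mathcal A}(M',M)$. For a vector space $V$, take $N=\mathrm{Hom}_k(M',V)$. Then, naturally in $V$,
$$\mathrm{Sh}^n(M,N)=\mathrm{Hom}_k(S_n,V),\qquad\mathrm{Ext}^n_{\mathcal F}(M,N)=\mathrm{Hom}_k\big(\mathrm{Tor}_n^{k[\mathcal A]}(M',M),V\big).$$
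By the Yoneda lemma, $\theta$ acts on $S_*$ with degree $-2$, and Theorem A dualises to
$$\mathrm{Tor}_n^{k[\mathcal A]}(M',M)\cong\bigoplus_{j\ge0}\big(\ker\theta^p|_{S_*}\big)_{n-2pj}\ \oplus\ \bigoplus_{j\ge1}\big(S_*/\theta^pS_*\big)_{n-2pj+1}.$$
This removes both hypotheses from [DT1, Corollary 2].

For $\mathcal A=\mathbf P_R$, put $M_\infty=\mathrm{colim}_nM(R^n)$, and similarly for $M'$. The introduction of [DT1] recalls the isomorphism
$$H_*(\mathrm{GL}_\infty(R);M'_\infty\otimes_kM_\infty)\cong H_*(\mathrm{GL}_\infty(R);k)\otimes_k\mathrm{Tor}_*^{k[\mathbf P_R]}(M',M).$$
The formula above computes the second factor for every ring $R$, whereas [DT1] requires $R$ to have characteristic $p$.
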